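\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\esper}{\mathbb{E}}
\newcommand{\proba}{\mathbb{P}}
\newcommand{\dkol}{d_{\mathrm{Kol}}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}

\title{Zones of control: a short proof of the estimate\\
on the speed of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the Berry--Esseen estimate of
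F\'eray, M\'eliot and Nikeghbali for sequences with a zone of control,
for every stable law and with a smaller explicit constant. It combines
a monotonicity argument due to Debruyne with a smoothing variable whose
mean and variance both equal $1$. With this normalization, the only
estimate needed on the kernel is $\cos^2+\sin^2=1$.
\end{abstract}

\section{Introduction}

\subsection{Mod-$\phi$ convergence and the Kolmogorov distance}

Write the characteristic function of a real random variable $X_n$ as
\begin{equation}\label{eq:residue}
\esper[\E^{\I\xi X_n}]=\E^{t_n\eta(\I\xi)}\,\theta_n(\xi),
\end{equation}
where $\eta$ is the L\'evy exponent of a stable law $\phi$ of index
$\alpha$, and $t_n\to+\infty$. When the residues $\theta_n$ converge
locally uniformly, one speaks of mod-$\phi$ convergence
\cite{JKN11,DKN15}, and a renormalization $Y_n$ of $X_n$ tends in law
to a variable $Y$ with distribution $\phi$. F\'eray, M\'eliot and
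Nikeghbali \cite[Section 2.5]{FMN17} made this quantitative. If
$\theta_n-1$ is suitably bounded on a \emph{zone of control}
$[-Kt_n^\gamma,Kt_n^\gamma]$, then
\[
\dkol(Y_n,Y):=\sup_{a\in\R}\,\bigl|\proba[Y_n\le a]-\proba[Y\le a]\bigr|
\le \frac{C}{t_n^{\gamma+1/\alpha}},
\]
with an explicit constant $C$. They apply this theorem to winding
numbers, random matrices, dependency graphs, the Ising model and Markov
chains.

\subsection{Results and outline of the paper}

Our purpose is to prove their theorem, constant included, as directly
as possible. Denote by $\varphi_X$ the characteristic function of $X$.
We show that if $Y$ has a density bounded by $m$, then for every $X$
and every $T>0$,
\begin{equation}\label{eq:smoothing}
\dkol(X,Y)\le\frac1{2\pi}\int_{-T}^{T}
\frac{|\varphi_X(\xi)-\varphi_Y(\xi)|}{|\xi|}\,d\xi+\frac{2\pi m}{T}.
\end{equation}
One Gamma integral then gives the theorem. The constant $C$ has the form
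\begin{equation}\label{eq:C}
C=\min_{\lambda>0}\,(1+\lambda)\left(B+\frac{m}{K\sqrt[3]{\pi}}
\left(4\sqrt[3]{1+\frac1\lambda}+3\sqrt[3]{3}\right)\right),
\end{equation}
where $B$ bounds the contribution of the first term of
\eqref{eq:smoothing}, and we replace it by $B+2\pi m/K$. Since
$C/B\to1$ as $B\to\infty$, a larger coefficient than $1/(2\pi)$ in
\eqref{eq:smoothing} would not recover \eqref{eq:C} in this way. Let us
compare with the earlier approaches.

\begin{itemize}
\item The proof in \cite{FMN17} establishes a Parseval formula for a
class of tempered distributions and estimates the tails of a positive
kernel. It then bounds $\dkol$ by a fraction of itself plus an error,
which is the origin of $\lambda$. None of these steps is needed here.

\item As noted in \cite{FMN17}, the order of magnitude also follows from
the classical inequality of Berry and Esseen \cite{Ber41,Ess45}; see
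\cite[Section XVI.3]{Fel71}, or \cite{Ver26} for a recent streamlined
account. These proofs select a nearly extremal point, split a
convolution integral and estimate its tail. The coefficient of the
integral is $1/\pi$ in \cite{Fel71} and $2$ in \cite{Ver26}, so neither
version gives \eqref{eq:C}.

\item Bohman \cite{Boh61}, Prawitz \cite{Pra72} and Vaaler \cite{Vaa85}
use signed kernels; see \cite{Pin13} for an overview. The inequality of
Prawitz is the standard tool for sharp numerical work. It requires a
special extremal function and the computation of its Fourier transform,
and its multiplier has modulus larger than $1$ near the origin.

\item The closest work is that of Debruyne \cite{Deb24a,Deb24b}. He
observed that a one-sided Tauberian condition becomes easy to use when
the kernel $k$ satisfies $xk(x)\ge0$. He built such kernels in the form
$x\rho(x-s)$ with $\rho\ge0$ \cite[Lemma 2.1]{Deb24a}, and used the sign
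condition to simplify the proof of the Berry--Esseen inequality
\cite[Section 3.4]{Deb24b}. Both ideas are used below.
\end{itemize}

If one only wants the order of magnitude, our argument is in substance
Debruyne's. For a general kernel, it leaves a factor
$\|\widehat k\|_\infty$ in front of the integral, which must be
estimated and may exceed $1$. Our contribution is to take the shift $s$
equal to the standard deviation of $\rho$. The Cauchy--Schwarz
inequality then gives $\|\widehat k\|_\infty=1$, and the full theorem
follows without computing $\widehat k$, bounding a tail or optimizing a
parameter.

Section~\ref{sec:stable} fixes the notation. The proof occupies
Section~\ref{sec:speed} and uses no result of \cite{FMN17}.

\subsection{Stable distributions}\label{sec:stable}

For $c>0$, $\alpha\in(0,2]$ and $\beta\in[-1,1]$, the stable law
$\phi_{c,\alpha,\beta}$ has characteristic function $\E^{\eta(\I\xi)}$,
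where
\[
\eta(\I\xi)=
\begin{cases}
-|c\xi|^\alpha\left(1-\I\beta\tan(\frac{\pi\alpha}{2})\,
\mathrm{sgn}(\xi)\right)&\text{if }\alpha\ne1,\\[1mm]
-|c\xi|-\frac{2\I c\beta}{\pi}\,\xi\log|\xi|&\text{if }\alpha=1.
\end{cases}
\]
Set $Y_n=X_n/t_n^{1/\alpha}$ if $\alpha\neq1$, and
$Y_n=X_n/t_n-\frac{2c\beta}{\pi}\log t_n$ if $\alpha=1$. The difference
$t\,\eta(\I\xi/t^{1/\alpha})-\eta(\I\xi)$ equals $0$ in the first case
and $\frac{2\I c\beta}{\pi}\,\xi\log t$ in the second. In both cases,
\eqref{eq:residue} therefore becomes
\begin{equation}\label{eq:scaling}
\varphi_{Y_n}(\xi)=\E^{\eta(\I\xi)}\,\theta_n\bigl(\xi/t_n^{1/\alpha}\bigr).
\end{equation}
We shall use the formula
\begin{equation}\label{eq:gamma}
\frac1{2\pi}\int_\R|\xi|^{p-1}\,\E^{-b|\xi|^\alpha}\,d\xi
=\frac{\Gamma(p/\alpha)}{\pi\alpha\,b^{p/\alpha}}\qquad(p,b>0).
\end{equation}
As $|\E^{\eta(\I\xi)}|=\E^{-|c\xi|^\alpha}$, Fourier inversion and the
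case $p=1$ show that $\phi_{c,\alpha,\beta}$ has a density bounded by
$\Gamma(1/\alpha)/(\pi\alpha c)$.

\section{Estimates on the speed of convergence}\label{sec:speed}

After recalling the hypothesis (Section~\ref{sec:zone}), we construct a
random variable $W$ (Section~\ref{sec:W}). It serves both as a
perturbation and as a signed weight in the proof of
\eqref{eq:smoothing} (Section~\ref{sec:smoothing}). The main theorem is
deduced in Section~\ref{sec:main}.

Our convention is $\widehat f(\xi)=\int_\R\E^{\I x\xi}f(x)\,dx$. We take
three textbook facts for granted: Plancherel's formula
$\int|\widehat f|^2=2\pi\int|f|^2$, the Riemann--Lebesgue lemma, and the
inversion theorem. The latter says that a finite signed measure $\sigma$
with $\widehat\sigma$ integrable has the density
$x\mapsto\frac1{2\pi}\int_\R\widehat\sigma(\xi)\,\E^{-\I x\xi}\,d\xi$.

\subsection{Zones of control}\label{sec:zone}

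\begin{definition}[\cite{FMN17}]
Let $v,w,K>0$, $K_1,K_2\ge0$ and $\gamma\in\R$. The sequence
$(X_n)_{n\in\N}$ has a \emph{zone of control}
$[-Kt_n^\gamma,Kt_n^\gamma]$ of \emph{index} $(v,w)$ if:
\begin{enumerate}[label=(Z\arabic*)]
\item\label{Z1} $|\theta_n(\xi)-1|\le K_1|\xi|^v\exp(K_2|\xi|^w)$
whenever $|\xi|\le Kt_n^\gamma$;
\item\label{Z2} $w\ge\alpha$,\quad $\gamma\ge-1/\alpha$,\quad
$\gamma(w-\alpha)\le1$\quad and\quad $2K_2K^{w-\alpha}\le c^\alpha$.
\end{enumerate}
\end{definition}

We have written \ref{Z2} without dividing by $w-\alpha$, so that it makes
sense when $w=\alpha$. Throughout, $t_n\ge1$. This is tacitly used in
\cite{FMN17}, and it cannot be omitted (Remark~\ref{rem:small}).

\subsection{The smoothing variable}\label{sec:W}

\begin{lemma}\label{lem:W}
There is a real random variable $W$ with $\esper[W]=1$ and
$\esper[W^2]=2$ such that $h(\xi)=\esper[W\E^{\I\xi W}]$ satisfies
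$|h(\xi)|\le 1_{|\xi|\le\pi}$ for all $\xi\in\R$.
\end{lemma}

\begin{proof}
Let $g(u)=\sqrt{2/\pi}\,\cos(u)\,1_{|u|\le\pi/2}$. This function is
even, continuous and piecewise smooth, with $\int g^2=\int(g')^2=1$. By
Plancherel's formula for $g$ and $g'$, the function
$\widehat g^{\,2}/(2\pi)$ is the density of a symmetric random variable
$Z$ with $\esper[Z^2]=1$. Set $W=1+Z$, which has the required moments.

By inversion, $\varphi_Z=g*g$. This function vanishes outside
$[-\pi,\pi]$, hence so does
$h(\xi)=\E^{\I\xi}\,(\varphi_Z(\xi)-\I\varphi_Z'(\xi))$. Finally, the
symmetry of $Z$ and the Cauchy--Schwarz inequality give
\[
|h(\xi)|^2=\bigl(\esper[\cos\xi Z]\bigr)^2+\bigl(\esper[Z\sin\xi Z]\bigr)^2
\le\esper[\cos^2\xi Z]+\esper[\sin^2\xi Z]=1.\qedhere
\]
\end{proof}

\begin{remark}
The law of $Z$ is, up to scaling, Bohman's kernel \cite{Boh61}. The
density of $W$ multiplied by $x$ is
$4\sin^2(\pi x/2)/(\pi^2x(x-2)^2)$. Up to normalization and a linear
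change of variable, this is the derivative of the monotone extremal
majorant of the sign function found by Carneiro and Littmann
\cite[Theorem 1]{CL23}. We need neither the formula nor the
extremality.
\end{remark}

\subsection{The smoothing inequality}\label{sec:smoothing}

\begin{proposition}\label{prop:smoothing}
Let $X$ and $Y$ be real random variables, and suppose that $Y$ has a
density bounded by $m$. Then \eqref{eq:smoothing} holds for every $T>0$.
\end{proposition}

\begin{proof}
Call $J$ the first term on the right-hand side of \eqref{eq:smoothing};
we may assume that it is finite. Let
$\Delta(x)=\proba[X\le x]-\proba[Y\le x]$, let $\eps=\pm\pi/T$, and take
$W$ as in Lemma~\ref{lem:W}, independent of $X$ and $Y$. Put
$D(a)=\esper[W\Delta(a+\eps W)]$.

The function $\Delta(x)+mx$ is non-decreasing, so
$u\,\Delta(a)\le u\,\Delta(a+u)+mu^2$ for all real $a$ and $u$.
Substituting $u=\eps W$ and taking expectations, we get
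\begin{equation}\label{eq:monotone}
\eps\,\Delta(a)\le\eps\,D(a)+2m\eps^2.
\end{equation}

Now $D$ is the distribution function of the finite signed measure
\[
\sigma(A)=\esper[W\,1_A(X-\eps W)]-\esper[W\,1_A(Y-\eps W)],
\]
whose Fourier transform is
$\widehat\sigma(\xi)=(\varphi_X(\xi)-\varphi_Y(\xi))\,h(-\eps\xi)$. By
Lemma~\ref{lem:W}, $\widehat\sigma$ is supported on $[-T,T]$ and
$\frac1{2\pi}\int_\R|\widehat\sigma(\xi)/\xi|\,d\xi\le J$. Integrating
the inversion formula from $b$ to $a$ gives
\[
D(a)-D(b)=\frac1{2\pi}\int_\R\frac{\widehat\sigma(\xi)}{\I\xi}\,
\bigl(\E^{-\I b\xi}-\E^{-\I a\xi}\bigr)\,d\xi.
\]
As $b\to-\infty$, $D(b)$ tends to $0$, and so does the contribution of
$\E^{-\I b\xi}$, by the Riemann--Lebesgue lemma. Hence $|D(a)|\le J$.
Dividing \eqref{eq:monotone} by $|\eps|$ yields
$\pm\Delta(a)\le J+2\pi m/T$, for both choices of sign.
\end{proof}

\begin{remark}
Here is the reason for the shift by one standard deviation. With
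$W=s+Z$ and $s>0$, the same proof produces a remainder
$(s+1/s)\,\pi m/T$, and a multiplier whose squared modulus is
$1+(s^{-2}-1)\xi^2+o(\xi^2)$ near $0$. Thus $s=1$ minimizes the
remainder, and it is also the least shift for which the multiplier is
bounded by $1$. In units of the standard deviation, the kernel of
\cite[Lemma 2.1]{Deb24a} has $s=\sqrt3/\pi<1$. We do not know of an
earlier statement of \eqref{eq:smoothing} with this pair of constants,
but we have not compared them with those of \cite[Section 3.4]{Deb24b}.
\end{remark}

\subsection{The bound on the Kolmogorov distance}\label{sec:main}

\begin{theorem}\label{thm:main}
Suppose that $(X_n)_{n\in\N}$ has a zone of control
$[-Kt_n^\gamma,Kt_n^\gamma]$ of index $(v,w)$ with respect to
$\phi_{c,\alpha,\beta}$, and let $Y$ have law $\phi_{c,\alpha,\beta}$.
Set
\[
B=\frac{2^{v/\alpha}\,\Gamma(v/\alpha)\,K_1}{\pi\alpha\,c^v},
\qquad m=\frac{\Gamma(1/\alpha)}{\pi\alpha\,c}.
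\]
Then, whenever $t_n\ge1$,
\begin{equation}\label{eq:main}
\dkol(Y_n,Y)\le\frac{B}{t_n^{v/\alpha}}
+\frac{2\pi m}{K\,t_n^{\gamma+1/\alpha}}.
\end{equation}
In particular, if $\gamma\le(v-1)/\alpha$, then
\[
\dkol(Y_n,Y)\le\frac{B+2\pi m/K}{t_n^{\gamma+1/\alpha}}
<\frac{C}{t_n^{\gamma+1/\alpha}},
\]
where $C$ is the constant \eqref{eq:C} of F\'eray, M\'eliot and
Nikeghbali.
\end{theorem}

\begin{proof}
Let $T=Kt_n^{\gamma+1/\alpha}$ and $|\xi|\le T$. The point
$u=\xi/t_n^{1/\alpha}$ lies in the zone of control, and \ref{Z2} gives
\[
K_2|u|^w=K_2|u|^{w-\alpha}\,\frac{|\xi|^\alpha}{t_n}
\le K_2K^{w-\alpha}\,t_n^{\gamma(w-\alpha)-1}\,|\xi|^\alpha
\le\frac{|c\xi|^\alpha}{2}.
\]
By \eqref{eq:scaling} and \ref{Z1}, it follows that
\[
|\varphi_{Y_n}(\xi)-\varphi_Y(\xi)|
\le K_1\,t_n^{-v/\alpha}\,|\xi|^v\,\E^{-|c\xi|^\alpha/2}.
\]
Proposition~\ref{prop:smoothing} and formula \eqref{eq:gamma}, with
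$p=v$ and $b=c^\alpha/2$, now give \eqref{eq:main}.

If $\gamma\le(v-1)/\alpha$, then
$t_n^{-v/\alpha}\le t_n^{-\gamma-1/\alpha}$. It remains to compare the
constants. For every $\lambda>0$, the coefficient of $B$ in \eqref{eq:C}
exceeds $1$. Since $(1+\lambda)^4/\lambda\ge4$, the coefficient of $m/K$
is at least $4\sqrt[3]{4/\pi}+3\sqrt[3]{3/\pi}>4+9/\pi>2\pi$.
\end{proof}

\begin{remark}
For the standard Gaussian law ($\alpha=2$, $c=1/\sqrt2$), with $v=w=3$
and $\gamma=1$, the theorem reads
\[
\dkol(Y_n,Y)\le\left(\frac{2K_1}{\sqrt\pi}+\frac{\sqrt{2\pi}}{K}\right)
\frac1{t_n^{3/2}}.
\]
For instance, inserting the zone of control obtained in
\cite[Section 4.1]{FMN17} from uniform bounds on cumulants lowers the
constant $76.36$ found there to
$(2+\E)(2/\sqrt\pi+4\sqrt{2\pi})<52.7$.
\end{remark}

\begin{remark}\label{rem:small}
The estimate of \cite{FMN17} can fail when $t_n<1$. Take the standard
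Gaussian law as reference, and let $X_n$ be centered Gaussian with
variance $t_n+b$, where $b>0$. Then $\theta_n(\xi)=\E^{-b\xi^2/2}$, and
all the hypotheses hold with $(v,w)=(2,3)$, $\gamma=0$, $K_1=b/2$,
$K_2=b/4$ and $K=1/b$. The constant $C$ is proportional to $b$. If
$t_0=b$, the bound $C/\sqrt{t_0}$ tends to $0$ with $b$, whereas $Y_0$
is Gaussian with variance $2$ for every $b$.
\end{remark}

\end{document}
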